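\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Strongly minimal theories with finitely many countable models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{subclaim}[theorem]{Subclaim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\tp}{\mathrm{tp}}

\begin{document}
\maketitle

\begin{abstract}
We prove in ZFC that for every finite $N\geq 2$ there is a complete strongly minimal theory in a
language of size $\aleph_1$ with exactly $N$ countable models. In particular, Vaught's theorem that
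no complete theory has exactly two countable models does not extend to uncountable languages.
\end{abstract}

\section{Introduction}
Vaught [V] proved that a complete theory in a countable language cannot have exactly two countable
models up to isomorphism, while examples of Ehrenfeucht show that every larger finite number
occurs. For tame theories much more is excluded. Baldwin and Lachlan [BL] proved that a countable
$\aleph_1$-categorical theory has one or $\aleph_0$ countable models, and Lachlan [L] that a
countable superstable theory has one or infinitely many; see [PT] for a survey. Laskowski [La]
extended the Baldwin--Lachlan theorem to uncountable theories $T$ that are categorical in a higher
power, counting the models of cardinality $|T|$. Much less is known about the countable models of an
uncountable theory. There may be none, and a countable model may have no countable proper elementary
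extension, as happens for $\omega$ with all its relations [R]. Vaught's results on prime and atomic
models break down in uncountable languages (see [U]), and in continuous logic a complete theory can
have exactly two separable models [BU]. It has been asked, for instance on MathOverflow, whether a
complete first-order theory in an uncountable language can have exactly two countable models. As far
as we know this question was open.

We show that it can, and that the theory can be taken strongly minimal. More precisely, for every
$n\geq 1$ and every $\kappa$ with $\aleph_1\leq\kappa\leq 2^{\aleph_0}$ we construct a strongly
minimal theory of cardinality $\kappa$ whose models of dimension $0,1,\ldots,n$ are countable and
whose other models are uncountable. Thus the theorems of Vaught, Baldwin--Lachlan and Lachlan on
countable models all fail at the first uncountable cardinal. We also check that no locally modular
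strongly minimal theory behaves in this way. The uncountability of the language is essential for us,
and the results have no bearing on the question whether a countable stable theory can have finitely
many, but more than one, countable models.

The theory is obtained by Hrushovski's amalgamation method [H1]. Its models are hypergraphs whose
edges are coloured by branches of the binary tree. We attach to each edge a \emph{height}, which
depends only on the hypergraph and is finite exactly when the edge has dimension at most $n$. An
edge of height $k$ cannot distinguish between colours that agree on their first $k$ digits: if it has
one of them, it has all of them. Consequently only countably many finite configurations occur in
dimension at most $n$, whereas in dimension $n+1$ all the colours come apart. The use of branches is
the classical device behind almost disjoint families. Hrushovski constructions in which the models
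of different finite dimensions behave differently were introduced by Andrews [A] for problems on
recursive models; see also [AM].

The difficulty is to show that the amalgamation produces a strongly minimal theory. In Hrushovski's
proof an algebraic extension that is not realized is blocked by one of finitely many configurations,
and so the reason for its absence is first-order. Here a blocking configuration could involve any of
uncountably many colours. The height is designed so that among many copies of an algebraic extension
over one base, all but boundedly many have the largest possible height at a given edge (Proposition
\ref{majority}). This allows us to recolour any blocking configuration with colours from a fixed
finite set (Proposition \ref{finite obstruction}). The remaining steps follow [H1].

Only basic model theory, as in [TZ], is needed for the main theorem. Countable means countably
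infinite when applied to models, and models are counted up to isomorphism. Throughout, we fix an
integer $n\geq 1$ and put $r=n+2$. The image of a set $X$ under a map $g$ is written $gX$.

\section{Preliminaries}
This section collects the standard material on predimensions from [H1] (see [EF] for arbitrary
arities) and on strongly minimal theories. A \emph{hypergraph} is a set together with a family of
$r$-element subsets, called edges. Subsets of a hypergraph carry the induced structure.

\subsection{The predimension}
Let $M$ be a hypergraph. For finite $X\subseteq M$ and arbitrary $Y\subseteq M$ let
$$\delta(X/Y)=|X\setminus Y|-|\{e : e \mbox{ is an edge},\ e\subseteq X\cup Y,\ e\not\subseteq Y\}|,$$
where the value $-\infty$ is allowed, and let $\delta(X)=\delta(X/\emptyset)$. We will constantly use
that
$$\delta(X\cup X'/Y)=\delta(X/Y)+\delta(X'/X\cup Y)\quad\mbox{and}\quad
\delta(X/Y)\leq\delta(X/X\cap Y).$$
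We say that $M$ is \emph{sparse} if $\delta(X)\geq 0$ for all finite $X\subseteq M$. A subset $A$ is
\emph{strong} in $M$, written $A\leq M$, if $\delta(X/A)\geq 0$ for all finite $X\subseteq M$. In that
case $\delta(X\cap A)\leq\delta(X)$ for all finite $X$, so $M$ is sparse if $A$ is. An embedding is
strong if its image is strong. If $B\cap C=A$, the \emph{free amalgam} $B\otimes_A C$ is $B\cup C$
with no edges other than those of $B$ and $C$. An extension $A\leq B$ with $B$ finite and $A\neq B$ is
\emph{minimal} if there is no $B'\leq B$ with $A\subsetneq B'\subsetneq B$.

\begin{fact}\label{predimension}
1) The relation $\leq$ is transitive. If $A\leq M$ and $\delta(X/A)=0$, then $A\cup X\leq M$. If
$A\leq B$, then $C\leq B\otimes_A C$.

\noindent 2) In a sparse hypergraph every finite $X$ has a smallest strong superset $\cl(X)$. This set
is finite, and $d(X):=\delta(\cl(X))$ is the least value of $\delta$ on the finite supersets of $X$.
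The function $d$ is the dimension function of a pregeometry.

\noindent 3) A strong extension of finite hypergraphs is a finite chain of minimal ones. If $A\leq B$
is minimal, then either $B\setminus A$ is a single point lying on no edge of $B$, or $\delta(B/A)=0$
and $\delta(X/A)>0$ whenever $\emptyset\neq X\subsetneq B\setminus A$.
\end{fact}

\subsection{Patterns}
The following are Hrushovski's minimally simply algebraic extensions. As in [A], a copy is allowed
to carry additional edges.

\begin{definition}
1) A \emph{pattern} $P=(F,S)$ is a finite hypergraph on the disjoint union of a set $F$ and a
non-empty set $S$ such that every edge meets $S$, every point of $F$ lies on an edge,
$\delta(S/F)=0$, and $\delta(S'/F)>0$ whenever $\emptyset\neq S'\subsetneq S$. We write $\delta_P$ for
the predimension computed in $P$.

\noindent 2) A \emph{copy} of $P$ in a hypergraph $M$ is an injection $g:F\cup S\to M$ that maps edges
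to edges. When several copies agree on $F$ we identify $F$ with its image and call them copies
\emph{over $F$}. Copies $g_i$ over $F$ are \emph{disjoint} if the sets $g_iS$ are pairwise disjoint.
\end{definition}

A pattern has exactly $|S|$ edges. A minimal extension $A\leq B$ with $\delta(B/A)=0$ determines a
pattern: $S=B\setminus A$, the edges are those that meet $S$, and $F$ is the set of points of $A$ on
these edges.

\begin{lemma}\label{copies}
Let $P=(F,S)$ be a pattern and $M$ a hypergraph.

\noindent 1) Let $g$ be a copy of $P$ over $F$ and $F\subseteq Y\subseteq M$. Then $\delta(gS/Y)\leq 0$,
and the inequality is strict if $gS$ meets $Y$ but is not contained in $Y$.

\noindent 2) If in addition $Y\leq M$, then $gS$ is contained in $Y$ or disjoint from $Y$. In the second
case $\delta(gS/Y)=0$, and every edge of $Y\cup gS$ that meets $gS$ is the $g$-image of an edge of $P$.

\noindent 3) Let $g_1,\ldots,g_t$ be disjoint copies over $F$, and let $X\subseteq M$ meet every $g_iS$.
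If $F\not\subseteq X$, then $\delta(F\cup g_1S\cup\ldots\cup g_tS/X)\leq |F|-t$.
\end{lemma}

\begin{proof}
1) Let $S'=S\cap g^{-1}Y$. Then $\delta(gS/Y)\leq\delta_P(S/F\cup S')=-\delta_P(S'/F)$.

2) This follows from 1), since an additional edge would make $\delta(gS/Y)$ negative.

3) Let $v\in F\setminus X$, and suppose $t_0$ of the sets $g_iS$ are contained in $X$. Each of them
gives an edge through $v$ inside $F\cup X$, and these edges are distinct. So
$\delta(F/X)\leq |F|-t_0$. By 1), each of the other sets $g_iS$ lowers the predimension by at least
one when they are added in turn.
\end{proof}

\subsection{Strongly minimal theories}
The next fact holds in a language of any size; see [TZ, Section 5.7].

\begin{fact}\label{dimension}
Let $T$ be complete and strongly minimal. Then $\acl$ is a pregeometry on every model, every infinite
algebraically closed subset of a model is an elementary submodel, and two models are isomorphic iff
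they have the same dimension.
\end{fact}

The following results of [H0] and [HP] (see also [P, Chapters 4 and 5]) are used only in Proposition
\ref{modular}.

\begin{fact}\label{group}
Let $T$ be strongly minimal, locally modular and non-trivial, and let $M\models T$. Then there is a
strongly minimal abelian group $G$ definable in $M^{eq}$. Every type over $M$ of a $k$-tuple from $G$ is
the generic type of an $M$-definable coset of a connected $M$-definable subgroup of $G^k$.
\end{fact}

\section{The height of an edge}
We now measure how hard it is to witness that an edge has dimension at most $n$. The size of the
smallest witness would be the obvious measure, but for Proposition \ref{majority} we need to be able
to add a small set to a large witness at no cost. In this section $M$ is a sparse hypergraph.

\begin{definition}
Let $k<\omega$. A \emph{$k$-tower} is a sequence $X_0\subseteq X_1\subseteq\ldots$ of finite subsets of
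$M$ such that for all $j<\omega$
$$\delta(X_j)\leq n\quad\mbox{and}\quad |X_j\setminus X_{j-1}|\leq k/2^j,$$
where $X_{-1}=\emptyset$. The tower \emph{covers} a set if that set is contained in $\bigcup_j X_j$. The
\emph{height} $h(e)$ of an edge $e$ is the least $k$ such that some $k$-tower covers $e$, and is $\infty$
if there is no such $k$.
\end{definition}

\begin{remark}\label{height}
1) A $k$-tower is constant from index $k$ on, and its union has at most $2k$ points. Every edge in the
union has height at most $k$.

\noindent 2) $h(e)<\infty$ iff $e$ is contained in a finite set $X$ with $\delta(X)\leq n$.

\noindent 3) If $e\subseteq A\leq M$, then $e$ has the same height in $A$ and in $M$. Indeed, if $(X_j)$
is a $k$-tower then so is $(X_j\cap A)$.

\noindent 4) A sequence that is a $k$-tower when some edges of $M$ are ignored is a $k$-tower of $M$.
\end{remark}

First we show that a copy with no additional edges is the hardest one to cover.

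\begin{lemma}\label{free copy}
Let $e$ be an edge of a pattern $P=(F,S)$, and let $g_0,g$ be copies of $P$ over $F$. Let $(X_j)$ be a
$k$-tower covering $g_0e$, with union $X$. Assume that every edge of $X$ that meets $g_0S$ is the
$g_0$-image of an edge of $P$. Then $h(ge)\leq k$.
\end{lemma}

\begin{proof}
Let $\pi:X\to M$ be $gg_0^{-1}$ on $X\cap g_0S$ and the identity elsewhere. The sets $\pi X_j$ form an
increasing sequence whose union contains $ge$, and
$|\pi X_j\setminus\pi X_{j-1}|\leq|X_j\setminus X_{j-1}|$. So it suffices to show that
$\delta(\pi X_j)\leq\delta(X_j)$.

Write $X_j=W\cup g_0S'$, where $W=X_j\setminus g_0S$ and $S'\subseteq S$, and let $F'=F\cap W$. By the
assumption, $\delta(X_j)=\delta(W)+\delta_P(S'/F')$. We have $\pi X_j=W\cup gS'$. With
$S''=S'\cap g^{-1}W$,
$$\delta(gS'/W)\leq\delta_P(S'/F'\cup S'')=\delta_P(S'/F')-\delta_P(S''/F')\leq\delta_P(S'/F'),$$
because $\delta_P(S''/F')\geq\delta_P(S''/F)\geq 0$.
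\end{proof}

For a pattern $P=(F,S)$ with $|F|=u$ and $|S|=s$, put
$$\nu(P)=u(n+u+4s)+ru(n+1)+1.$$
The point of the next proposition is that this number does not depend on $k$.

\begin{proposition}\label{majority}
Let $e$ be an edge of a pattern $P=(F,S)$ and let $k<\omega$. Assume there are $\nu(P)$ disjoint copies
$g_i$ of $P$ over $F$ with $h(g_ie)\leq k$. Then $h(ge)\leq k$ for every copy $g$ of $P$ over $F$.
\end{proposition}

\begin{proof}
Let $u=|F|$, $s=|S|$ and $c=n+u+4s$. For each $i$ choose a $k$-tower $(X^i_j)_j$ covering $g_ie$, with
union $X^i$. Suppose that $F\subseteq X^i_j$ and $s\leq k/2^{j+1}$ for some $i,j$. By Lemma
\ref{copies}(1), the sequence
$$X^i_0,\ \ldots,\ X^i_j,\ X^i_j\cup gS,\ X^i_j\cup gS,\ \ldots$$
is then a $k$-tower, and it covers $ge$. So we may assume:
$$\mbox{if } F\subseteq X^i_j \mbox{ with } j\geq 0, \mbox{ then } k/2^{j+1}<s.\eqno(*)$$

\begin{subclaim}\label{few}
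Each $X^i$ meets at most $c$ of the sets $g_lS$.
\end{subclaim}

\begin{proof}
By Lemma \ref{copies}(3) and sparseness, a finite set $X$ with $\delta(X)\leq n$ and $F\not\subseteq X$
meets at most $n+u$ of them. This settles the case $F\not\subseteq X^i$. Otherwise let $j\geq 0$ be least
such that $F\subseteq X^i_j$. The set $X^i_{j-1}$ is empty or does not contain $F$, so it meets at most
$n+u$ of the $g_lS$. By $(*)$, $|X^i\setminus X^i_{j-1}|\leq 2k/2^j<4s$.
\end{proof}

Next we cut the towers down. Start with $F\cup\bigcup_i g_iS$, which has predimension at most $u$. As
long as some $X^i_j$ has negative predimension over the current set, add it to the current set. By
sparseness this stops after sets $W_1,\ldots,W_m$ have been added, where $m\leq u$. Let $Y$ be the final
set. For all $i,j$ we have $\delta(X^i_j/X^i_j\cap Y)\geq\delta(X^i_j/Y)\geq 0$, and therefore
$\delta(X^i_j\cap Y)\leq n$. Thus $(X^i_j\cap Y)_j$ is a $k$-tower inside $Y$ that covers $g_ie$. By Lemma
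\ref{free copy}, it remains to prove the following.

\begin{subclaim}
For some $i$, every edge of $Y$ that meets $g_iS$ is the $g_i$-image of an edge of $P$.
\end{subclaim}

\begin{proof}
Let $W=F\cup W_1\cup\ldots\cup W_m$. By sparseness, $\delta(W_l/V)\leq\delta(W_l)\leq n$ for every set
$V$, so $\delta(W)\leq u(n+1)$. Call $i$ \emph{untouched} if $g_iS\cap W=\emptyset$. By Subclaim
\ref{few}, all but at most $uc$ indices are untouched. Let $Z$ be the union of $W$ and the sets $g_iS$
that meet $W$. Then $\delta(Z)\leq\delta(W)$ by Lemma \ref{copies}(1), and $Y$ is the disjoint union of $Z$
and the sets $g_iS$ with $i$ untouched.

Call an edge of $Y$ \emph{stray} if it is not contained in $Z$ and is not the image of an edge of $P$
under any $g_i$ with $i$ untouched. Each untouched copy contributes $s$ points and $s$ edges, so the
number of stray edges is $\delta(Z)-\delta(Y)\leq u(n+1)$. A stray edge meets at most $r$ of the sets
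$g_iS$. As $\nu(P)>uc+ru(n+1)$, there is an untouched $i$ such that no stray edge meets $g_iS$. This $i$
is as required.
\end{proof}

This completes the proof of Proposition \ref{majority}.
\end{proof}

\section{Coherent colourings and amalgamation}
Here we define the class of structures and prove that it has amalgamation. From now on $I$ is a fixed
uncountable subset of $2^\omega$, whose elements are called \emph{colours}. For $\alpha,\beta\in I$ and
$k<\omega$ we write $\alpha\sim_k\beta$ if $\alpha$ and $\beta$ agree on their first $k$ digits, and we let
$\sim_\infty$ be equality. For finite $k$ the relation $\sim_k$ has finitely many classes, and we fix a
finite set $I_k\subseteq I$ that meets all of them.

Let $L=\{R_\alpha:\alpha\in I\}$, where each $R_\alpha$ is $r$-ary. We consider only $L$-structures in which
each $R_\alpha$ is symmetric and holds only of distinct elements, so that it is a property of $r$-element
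sets. For such a set $e$ let $\Lambda(e)=\{\alpha\in I:R_\alpha(e)\}$. We regard an $L$-structure as a
hypergraph whose edges are the sets $e$ with $\Lambda(e)\neq\emptyset$. Note that $\delta$ counts an edge
once, however many colours it has.

\begin{definition}
An $L$-structure is \emph{coherent} if it is sparse and, for every edge $e$, the set $\Lambda(e)$ is an
equivalence class of $\sim_{h(e)}$.
\end{definition}

\begin{remark}\label{coherent}
1) By Remark \ref{height}(3), coherence passes to strong substructures and to unions of chains of strong
extensions. If $B,C$ are coherent, $A\leq B$ and $A\leq C$, then $B\otimes_A C$ is coherent, since $B$ and
$C$ are both strong in it.

\noindent 2) Let $\pi$ be a hypergraph isomorphism between coherent structures such that
$\Lambda(e)\cap\Lambda(\pi e)\neq\emptyset$ for every edge $e$. Then $\pi$ is an $L$-isomorphism, since it
preserves heights.
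\end{remark}

\begin{definition}
1) A \emph{coloured pattern} is a pair $(P,\chi)$, where $P=(F,S)$ is a pattern and $\chi$ assigns a colour
to each edge of $P$. A \emph{$\chi$-copy} is a copy $g$ of $P$ such that $\chi(e)\in\Lambda(ge)$ for every
edge $e$ of $P$.

\noindent 2) Let $\mu(P)=\nu(P)+|F|$. An \emph{overflow} of $(P,\chi)$ in an $L$-structure is a family of
$\mu(P)+1$ disjoint $\chi$-copies over a common base.

\noindent 3) $\KK$ is the class of coherent structures, finite or infinite, in which no coloured pattern
has an overflow. We include the empty structure.
\end{definition}

The class $\KK$ is closed under strong substructures and under unions of chains of strong extensions. It
will be important that $\mu$ does not depend on the colouring.

\begin{lemma}\label{overflow}
Let $C\leq D$ be $L$-structures with $C\in\KK$, and let $(g_i)$ be an overflow of $(P,\chi)$ in $D$, where
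$P=(F,S)$. Then at least one $g_iS$ is disjoint from $C$. If $F\not\subseteq C$, then at least $\nu(P)$ of
them are.
\end{lemma}

\begin{proof}
If $F\subseteq C$, then some $g_iS$ is not contained in $C$, as $C\in\KK$, and we apply Lemma
\ref{copies}(2). If $F\not\subseteq C$, then by Lemma \ref{copies}(3) at most $|F|$ of the $g_iS$ meet $C$.
\end{proof}

The next proposition is Hrushovski's algebraic amalgamation lemma for our class.

\begin{proposition}\label{amalgamation}
Let $B,C\in\KK$, let $A\leq B$ be minimal, and let $A\leq C$. Then either $B\otimes_A C\in\KK$, or there is a
strong embedding of $B$ into $C$ over $A$.
\end{proposition}

\begin{proof}
The structure $D=B\otimes_A C$ is coherent. Assume it contains an overflow $(g_i)$ of $(P,\chi)$, where
$P=(F,S)$. Applying Lemma \ref{overflow} to $C\leq D$ and to $B\leq D$, we may assume that
$g_0S\subseteq B\setminus A$ and $g_1S\subseteq C\setminus A$. Every point of $F$ lies on an edge that meets
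$g_0S$ and on an edge that meets $g_1S$, so $F\subseteq B\cap C=A$. By Lemma \ref{copies}(2), for $i=0,1$ we
have $\delta(g_iS/A)=0$, and the edges of $A\cup g_iS$ that meet $g_iS$ are just the $g_i$-images of the
edges of $P$. In particular $A\cup g_0S\leq B$, so $A\cup g_0S=B$ by minimality, and $A\cup g_1S\leq C$. The
map that is the identity on $A$ and $g_1g_0^{-1}$ on $g_0S$ is a hypergraph isomorphism of $B$ onto
$A\cup g_1S$. Since both $g_0$ and $g_1$ are $\chi$-copies, it is an $L$-isomorphism by Remark
\ref{coherent}(2).
\end{proof}

We say that $M\in\KK$ is \emph{rich} if, whenever $A\leq M$ and $A\leq B\in\KK$ with $B$ finite, there is a
strong embedding of $B$ into $M$ over $A$.

\begin{corollary}\label{rich}
There is a rich structure.
\end{corollary}

\begin{proof}
Let $A\leq M\in\KK$ and $A\leq B\in\KK$ with $B$ finite. Splitting $A\leq B$ into minimal extensions and using
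Proposition \ref{amalgamation}, we find $M'\in\KK$ with $M\leq M'$ into which $B$ embeds strongly over $A$.
Starting with the empty structure, build a continuous chain of strong extensions in which every such
pair $A\leq B$ is eventually treated. Its union is rich.
\end{proof}

\section{Fullness is a first-order property}
The aim of this section is to show that the part of richness that concerns extensions of predimension
$0$ is preserved by elementary equivalence. This is where the results of Section 3 are used. For a finite
set $J\subseteq I$, a \emph{$J$-edge} is an edge that has a colour in $J$. Being a $J$-edge is expressed by a
formula, although being an edge is not.

\begin{lemma}\label{elementary}
The non-empty members of $\KK$ form an elementary class.
\end{lemma}

\begin{proof}
Sparseness says that the hypergraph of $J$-edges is sparse for each finite $J$. This and the absence of
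overflows are expressed by universal sentences. Let $\tau_{k,J}(\bar x)$ say that the entries of $\bar x$ are
covered by a $k$-tower of the hypergraph of $J$-edges; this is a formula by Remark \ref{height}(1). We claim
that a sparse structure is coherent iff it satisfies the universal closures of the following formulas:
\begin{itemize}
\item[(a)] $\tau_{k,J}(\bar x)\rightarrow(R_\alpha(\bar x)\leftrightarrow R_\beta(\bar x))$, for $k<\omega$,
finite $J$, and $\alpha\sim_k\beta$;
\item[(b)] $R_\alpha(\bar x)\wedge R_\beta(\bar x)\rightarrow\tau_{k,I_k}(\bar x)$, for $\alpha\neq\beta$, where
$k$ is greatest such that $\alpha\sim_k\beta$.
\end{itemize}
By Remark \ref{height}(4), an edge $e$ has $h(e)\leq k$ iff it satisfies $\tau_{k,J}$ for some finite $J$. So (a)
says exactly that each $\Lambda(e)$ is a union of $\sim_{h(e)}$-classes, and (b) implies that any two colours of
$e$ are $\sim_{h(e)}$-equivalent. It remains to check (b) in a coherent structure. If $\alpha,\beta\in\Lambda(e)$
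and $k$ are as in (b), then $h(e)\leq k$. All edges in the union of a $k$-tower covering $e$ have height at most
$k$, so by coherence they are $I_k$-edges. Hence $e$ satisfies $\tau_{k,I_k}$.
\end{proof}

\begin{definition}
1) Let $M$ be coherent, let $(P,\chi)$ be a coloured pattern with $P=(F,S)$, and let $f:F\to M$ be injective. We
define the \emph{free extension} $M[P,\chi,f]$. Its universe is the disjoint union of $M$ and $S$. Identifying $F$
with $fF$, its edges are those of $M$ (the old edges) and those of $P$ (the new edges). Old edges keep their
colours. For a new edge $e$, we let $\Lambda(e)$ be the $\sim_{h(e)}$-class of $\chi(e)$, where $h(e)$ is computed
in the hypergraph just described.

\noindent 2) A structure $M\in\KK$ is \emph{full} if none of its free extensions belongs to $\KK$.
\end{definition}

Note that $M\leq M[P,\chi,f]$. So old edges keep their heights, and $M[P,\chi,f]$ is coherent.

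\begin{lemma}\label{translation}
For every coloured pattern $(P,\chi)$ and every $L$-sentence $\sigma$ there is an $L$-formula $\sigma^*$, with
free variables indexed by $F$, such that for all coherent $M\neq\emptyset$ and all injective $f:F\to M$,
$$M[P,\chi,f]\models\sigma\quad\mbox{iff}\quad M\models\sigma^*(f).$$
\end{lemma}

\begin{proof}
The free extension adds a fixed finite set of points, and these lie on new edges only. So it is enough to
express, for each new edge $e$ and each colour $\gamma$, the condition $\gamma\in\Lambda(e)$ by a formula in $f$.
If $\gamma=\chi(e)$ it always holds. Otherwise it is equivalent to $h(e)\leq k$, where $k$ is greatest such that
$\gamma\sim_k\chi(e)$. The old edges in the union of a $k$-tower have height at most $k$, so they are $I_k$-edges.
Hence $h(e)\leq k$ iff $e$ is covered by a $k$-tower of the hypergraph formed by the new edges and the $I_k$-edges
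of $M$. This is a first-order condition on $f$ that does not depend on $M$.
\end{proof}

\begin{proposition}\label{finite obstruction}
Let $M\in\KK$ and assume $D=M[P,\chi,f]\notin\KK$. Then $D$ contains an overflow of a coloured pattern that has no
more points than $P$ and uses only colours from the range of $\chi$.
\end{proposition}

\begin{proof}
Let $P=(F,S)$. Since $D$ is coherent, it contains an overflow $(g_i)$ of some coloured pattern $(P',\chi')$, where
$P'=(F',S')$. Call $i$ \emph{inner} if $g_iS'\subseteq S$. By Lemma \ref{overflow} there is an inner index. If $i$ is
inner, then $g_i$ maps every edge of $P'$ to a new edge. It follows that $F'\cup g_iS'\subseteq F\cup S$, so $P'$ has
no more points than $P$.

\begin{subclaim}
For every edge $e$ of $P'$ there is an inner index $i(e)$ such that $h(g_je)\leq h(g_{i(e)}e)$ for all $j$.
\end{subclaim}

\begin{proof}
Assume first that $F'\subseteq M$, and let $i$ be inner. By Lemma \ref{copies}(2), $\delta(g_iS'/M)=0$. As $P$ is a
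pattern, this gives $g_iS'=S$. By the same lemma, every edge of $D$ that meets $S$ is the $g_i$-image of an edge of
$P'$. So Lemma \ref{free copy} applies to any tower covering $g_ie$, and $i(e)=i$ works.

Assume now that $F'\not\subseteq M$. By Lemma \ref{overflow} there are at least $\nu(P')$ inner indices. Let $i(e)$ be
an inner index for which $h(g_{i(e)}e)$ is greatest. If this height is $\infty$ there is nothing to prove, and if it
is finite we apply Proposition \ref{majority}.
\end{proof}

Recolour $P'$ by $\chi''(e)=\chi(g_{i(e)}e)$. Both $\chi'(e)$ and $\chi''(e)$ are colours of the edge $g_{i(e)}e$, so
they are $\sim_k$-equivalent for $k=h(g_{i(e)}e)$. By the subclaim they are $\sim_{h(g_je)}$-equivalent for every $j$.
Since $\chi'(e)\in\Lambda(g_je)$, coherence gives $\chi''(e)\in\Lambda(g_je)$. Thus every $g_j$ is a $\chi''$-copy, and
the same family is an overflow of $(P',\chi'')$.
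\end{proof}

\begin{corollary}\label{full elementary}
A structure elementarily equivalent to a non-empty full structure is full.
\end{corollary}

\begin{proof}
It belongs to $\KK$ by Lemma \ref{elementary}. Given $(P,\chi)$, there are up to isomorphism only finitely many
coloured patterns as in Proposition \ref{finite obstruction}. Let $\sigma$ be the sentence saying that one of them has
an overflow. By Lemma \ref{translation}, a non-empty $M\in\KK$ is full iff for each $(P,\chi)$ the corresponding formula
$\sigma^*$ holds of every injective $f$.
\end{proof}

\begin{lemma}\label{full rich}
1) Every rich structure is full.

\noindent 2) Let $M$ be full, let $A\leq M$, and let $A\leq B\in\KK$ be minimal with $\delta(B/A)=0$. Then $B$ embeds
strongly into $M$ over $A$.
\end{lemma}

\begin{proof}
1) Let $M$ be rich and suppose $D=M[P,\chi,f]\in\KK$, where $P=(F,S)$. Choose a maximal family of disjoint $\chi$-copies
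over $F$ in $M$. It is finite, so there is a finite $A\leq M$ containing $F$ and the images of all these copies. Let
$B=A\cup S\subseteq D$. Then $D=B\otimes_A M$, so $B\leq D$ and $A\leq B\in\KK$. An embedding of $B$ into $M$ over $A$
gives one more $\chi$-copy, disjoint from the chosen ones. This is a contradiction.

2) Let $P=(F,S)$ be the pattern determined by $A\leq B$, let $f$ be the inclusion of $F$, and choose
$\chi(e)\in\Lambda(e)$ for each edge $e$ of $P$. By Remark \ref{coherent}, $B\otimes_A M$ is isomorphic to $M[P,\chi,f]$,
so it is not in $\KK$. Now apply Proposition \ref{amalgamation}.
\end{proof}

\section{Main result}
We now show that the theory of a rich structure is strongly minimal, and compute the sizes of its finite-dimensional
models. Let $U$ be a rich structure, given by Corollary \ref{rich}. Every finite set with no edges belongs to $\KK$ and so
embeds strongly into $U$; in particular $U$ is infinite. Let $T$ be the complete theory of $U$, and let $\CC$ be a
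sufficiently saturated and strongly homogeneous model of $T$. By Lemma \ref{full rich}(1) and Corollary
\ref{full elementary}, $\CC$ is a full member of $\KK$. The function $d$ is computed in $\CC$.

\begin{lemma}\label{monster}
1) For every $m<\omega$ there is a set $A_m\leq\CC$ with $m$ points and no edges.

\noindent 2) $\CC$ is rich, and every isomorphism between finite strong substructures of $\CC$ is elementary.
\end{lemma}

\begin{proof}
1) An $m$-element set is strong and has no edges iff all its finite supersets have predimension at least $m$. This holds
iff it holds in the hypergraph of $J$-edges for every finite $J$, so it is expressed by a partial type. That type is
realized in $U$, hence in $\CC$.

2) Let $A\leq\CC$ be finite. By 1), $d$ is unbounded, so there is $b$ with $d(Ab)=d(A)+1$. Then $\delta(Ab)=d(Ab)$, so $b$
lies on no edge of $Ab$ and $Ab\leq\CC$. This realizes the first kind of minimal extension in Fact \ref{predimension}(3),
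and Lemma \ref{full rich}(2) realizes the second kind. Thus $\CC$ is rich. As every finite set lies in a finite strong one,
the isomorphisms between finite strong substructures form a back-and-forth system.
\end{proof}

\begin{proposition}\label{strongly minimal}
$T$ is strongly minimal. For finite $A\leq\CC$ we have $b\in\acl(A)$ iff $d(Ab)=d(A)$.
\end{proposition}

\begin{proof}
Let $A\leq\CC$ be finite. By Lemma \ref{monster} and its proof, all $b$ with $d(Ab)=d(A)+1$ have the same type over $A$.
There are infinitely many of them, because $d$ is unbounded.

Assume $d(Ab)=d(A)$. Then $\delta(\cl(Ab)/A)=0$, so $\cl(Ab)$ is reached from $A$ by finitely many minimal extensions of
predimension $0$, all strong in $\CC$. Let $A'\leq A'\cup S$ be one of them, let $P=(F,S)$ be its pattern, and choose
$\chi(e)\in\Lambda(e)$ for each edge $e$ of $P$. Every automorphism $\rho$ of $\CC$ over $A'$ restricts to a $\chi$-copy of
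$P$ over $F$, and $A'\cup\rho S\leq\CC$. By Lemma \ref{copies}(2), any two of the sets $\rho S$ are equal or disjoint. So
there are at most $\mu(P)$ of them, and $S\subseteq\acl(A')$. Hence $b\in\acl(A)$.

Thus there is exactly one non-algebraic $1$-type over $A$. Since every finite set is contained in such an $A$, the theory
is strongly minimal.
\end{proof}

\begin{lemma}\label{acl infinite}
$\acl(\emptyset)$ is infinite.
\end{lemma}

\begin{proof}
For $t>r$ let $B_t$ be the hypergraph on $\mathbb{Z}/t\mathbb{Z}$ whose edges are the $t$ sets of $r$ consecutive points.
Then $\delta(B_t)=0$. If $\emptyset\neq X\subsetneq B_t$, then the map taking an edge of $X$ to its last point is injective,
and it omits every point of $X$ whose predecessor is not in $X$. So $\delta(X)>0$. Fix $\alpha\in I$, and make $B_t$ coherent
by letting $\Lambda(e)$ be the $\sim_{h(e)}$-class of $\alpha$ for each edge $e$.

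Suppose $B_t$ contains an overflow $(g_i)$ of $(P,\chi)$, where $P=(F,S)$. If $F\neq\emptyset$, then a point of $F$ lies on
more than $\mu(P)>r$ edges, whereas each point of $B_t$ lies on exactly $r$. If $F=\emptyset$, then $\delta(g_iS)\leq 0$, so
$g_iS=B_t$ for all $i$, contrary to disjointness. Thus $B_t\in\KK$, and $B_t$ embeds strongly into $\CC$. By Proposition
\ref{strongly minimal} its image lies in $\acl(\emptyset)$.
\end{proof}

\begin{theorem}\label{main}
Let $1\leq n<\omega$ and $\aleph_1\leq\kappa\leq 2^{\aleph_0}$. There is a complete strongly minimal theory in a language of
cardinality $\kappa$ that has exactly $n+1$ countable models.
\end{theorem}

\begin{proof}
Take $I$ of cardinality $\kappa$, and let $T$ be as above. Let $M_m=\acl(A_m)$, where $A_m$ is as in Lemma \ref{monster}(1).
All subsets of $A_m$ are strong, so $A_m$ is algebraically independent by Proposition \ref{strongly minimal}. By Lemma
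\ref{acl infinite} and Fact \ref{dimension}, $M_m$ is the unique model of $T$ of dimension $m$, and every model of dimension
greater than $n$ contains a copy of $M_{n+1}$. So it is enough to show that $M_0,\ldots,M_n$ are countable and that $M_{n+1}$
is not.

Let $m\leq n$ and $b\in M_m$. The set $B=\cl(A_mb)$ is finite, and $\delta(B)=m\leq n$. By Remark \ref{height}(2), every edge
of $B$ has finite height. So the colour sets of its edges all belong to the countable family of $\sim_k$-classes with
$k<\omega$. Hence there are only countably many possibilities for the isomorphism type of $(B,b)$ over $A_m$. By Lemma
\ref{monster}(2), this isomorphism type determines $\tp(b/A_m)$, which has finitely many realizations. Thus $M_m$ is
countable.

The set $A=A_{n+1}$ has $r-1$ points. For $\alpha\in I$ let $B_\alpha=A\cup\{b\}$ be the structure whose universe is an edge
with the single colour $\alpha$. As $\delta(B_\alpha)=n+1$, this edge has height $\infty$, so $B_\alpha$ is coherent. An
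overflow involves at least two edges, so $B_\alpha\in\KK$. Moreover $A\leq B_\alpha$ and $\delta(B_\alpha/A)=0$. By richness
and Proposition \ref{strongly minimal}, there is $b_\alpha\in\acl(A)$ with $\Lambda(A\cup\{b_\alpha\})=\{\alpha\}$. The points
$b_\alpha$ are distinct, so $M_{n+1}$ has cardinality $\kappa$.
\end{proof}

\begin{corollary}
1) There is a complete theory in a language of size $\aleph_1$ with exactly two countable models.

\noindent 2) A cardinal is the number of countable models of some complete strongly minimal theory iff it is at most
$\aleph_0$.
\end{corollary}

\begin{proof}
For 1), take $n=1$ and $\kappa=\aleph_1$. In 2) the upper bound follows from Fact \ref{dimension}. The values $0$, $1$ and
$\aleph_0$ are given by a set with uncountably many distinct constants, a pure set, and an algebraically closed field. Theorem
\ref{main} gives the rest.
\end{proof}

\begin{remark}
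The relations $R_\alpha$ are pairwise inequivalent in $T$, so $T$ has exactly $\kappa$ formulas up to equivalence. In this
sense the range of $\kappa$ in Theorem \ref{main} is optimal. Countable theories are excluded by [BL], and a complete theory
with a countable model has at most $2^{\aleph_0}$ inequivalent formulas.
\end{remark}

Finally, we observe that any strongly minimal example must have a geometry that is not locally modular.

\begin{proposition}\label{modular}
A complete, locally modular, strongly minimal theory in any language has $0$, $1$ or $\aleph_0$ countable models.
\end{proposition}

\begin{proof}
Assume there are at least two. By Fact \ref{dimension} there is a model $M$ of finite dimension such that $N=\acl(Ma)$ is
countable for $a\notin M$. Let $a_1,\ldots,a_k$ be independent over $M$. We show that $N_k=\acl(Ma_1\ldots a_k)$ is countable.
This is clear if the geometry is trivial, so let $G$ be as in Fact \ref{group}.

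Over $M$ every imaginary is interalgebraic with a real tuple. So every type of rank $1$ over $M$ is realized in $N^{eq}$, and
every element of $N_k\setminus M$ is interalgebraic over $M$ with an element of $G(N_k)$. Hence it suffices to show that $G(N_k)$
is countable. Choose $b_i\in G$ interalgebraic with $a_i$ over $M$, and let $c\in G(N_k)$. Then $\tp(b_1\ldots b_kc/M)$ is the
generic type of an $M$-definable coset of a connected $M$-definable subgroup $H$ of $G^{k+1}$, which has rank $k$ and projects
onto the first $k$ coordinates. Let $H_i$ be the connected component of the preimage in $H$ of the $i$-th axis of $G^k$. Then
$H_i$ has rank $1$, and $H=H_1+\ldots+H_k$ by comparing ranks. Each $H_i$ is determined by its generic type over $M$, which is
realized in the countable set $G(N)^{k+1}$. So there are countably many possibilities for $H$. The coset has a point in
$G(M)^{k+1}$, so there are countably many possibilities for $\tp(c/Mb_1\ldots b_k)$. Each of these types is algebraic.
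\end{proof}

\end{document}
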